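\documentclass[a4paper,twocolumn,amsmath,amssymb,pra]{revtex4-1}
\usepackage[T1]{fontenc}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{Reducing number fluctuations of ultracold gases below the probe-loss limit\\ by counting the ejected atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive the precision with which a trapped cloud can be brought to a target atom number by dispersive probing, one-body loss, feedback and postselection. If the departing atoms go unobserved, no adaptive protocol that keeps a fixed fraction of its runs can, to leading order, reach a Fano factor below $d^{-1/2}$, where $d\gg1$ is an effective optical depth. Counting those atoms with miss probability $\eps$ lowers the limit to $\sqrt{\eps/d}$ for $\eps d\gg1$, and to order $1/d$ for $\eps d\lesssim1$. We give the optimum in closed form for large, weakly coupled samples, with explicit finite-size bounds, and show that a linear filter attains it without discarding any runs.
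\end{abstract}
\maketitle

A reproducible atom number matters for interferometry with entangled ensembles \cite{Pezze} and for studies of condensate statistics \cite{Kristensen}. Dispersive probing can supply it, since the cloud survives the measurement. Sawyer \textit{et al.} \cite{Sawyer} selected runs according to a precursor pulse and narrowed the spread of a $10^6$-atom sample by a factor of about two. Gajdacz \textit{et al.} \cite{Gajdacz} replaced selection by controlled loss and prepared clouds at or below the shot-noise level. They also suggested ending the probe sequence when a Kalman filter signals the target. Iterated feedback \cite{Thomas} and cavity-based tracking and stabilization \cite{Zeiher,DAMOP} followed. B\'eguin \textit{et al.} \cite{Beguin} obtained a conditional variance 14~dB below shot noise for a few thousand atoms. With resonant light in a magneto-optical trap, 18~dB has been reached for seven atoms \cite{Hueper}.

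Once technical noise is overcome, the dispersive schemes face a common obstacle. Information requires scattered photons \cite{Hope}, and scattering ejects atoms at random. Balancing the two effects in a single pulse \cite{Zhang,Beguin} gives a Fano factor (variance over mean) of about $2/\sqrt d$, with $d$ an effective optical depth defined below. In spin squeezing, a $1/d$ law is known for cycling transitions, where scattering leaves the measured populations unchanged \cite{Saffman}. That route is closed when scattering removes atoms from the sample.

In this paper we show that the $d^{-1/2}$ law binds all adaptive protocols that observe only the probe light, and that it is overcome by also counting the atoms that leave. Monitoring a noise channel is an established idea in quantum metrology and error correction \cite{Albarelli,Wu}. What we add is its use in dispersive number stabilization, the optimal precision at every counter efficiency, and a proof of optimality that allows for nonlinear estimation, adaptive stopping and postselection. The work is analytical, and we report no experiment or simulation.

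Our description of the probe and the loss follows Ref.~\cite{Beguin}. Each of the $n(t)$ trapped atoms is ejected independently at a rate $\gamma(t)$, which includes any deliberate spilling. We add a counter that misses each ejected atom independently with probability $\eps$, so that $\eps=1$ means no counter. Let $C$ and $U$ be the numbers of counted and uncounted atoms, which grow at rates $(1-\eps)\gamma n$ and $\eps\gamma n$. With $Y$ the scaled, integrated probe signal,
\begin{equation}\label{model}
\dd n=-\dd C-\dd U,\qquad \dd Y=kn\,\dd t+\sqrt k\,\dd W,
\end{equation}
where the Wiener process $W$ is photon shot noise. The measurement rate $k$ is $\eta\alpha$ times the scattering rate per atom, for photodetection efficiency $\eta$ and single-atom resonant optical depth $\alpha$. If an atom is ejected after $n_{\rm loss}$ scattering events on average, a sequence that ends at time $\tau$ obeys
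\begin{equation}\label{budget}
\int_t^\tau k\,\dd t'\le\kappa\int_t^\tau\gamma\,\dd t'\quad\text{for all }t\le\tau,
\end{equation}
with $\kappa=\eta\alpha n_{\rm loss}$. This form allows the loss to lag behind the light that caused it. For a target of $N$ atoms we define $d=\kappa N$.

A protocol chooses $k$, $\gamma$ and $\tau$ as bounded, causal functions of the record, which consists of $Y$, $C$ and any private random numbers. It then uses the record to accept or reject the run. We write $P$ for the acceptance probability and $\Delta^2$ for the mean of $[n(\tau)-N]^2$ over accepted runs. For now $n(0)$ is Poissonian with mean $\mu_0>N$. A lower bound for this case also covers classical loading noise, that is, any mixture of Poisson distributions with means up to $\mu_0$, because a random initial spill produces such a mixture.

The optimal variance is set by the function
\begin{align}
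V_*(x)&=[1/x+J_*(x)]^{-1},\label{Vstar}\\
J_*(x)&=\sqrt{\frac{\kappa}{\eps x}}\;
\frac{I_0(z_0)K_0(z)-K_0(z_0)I_0(z)}{I_0(z_0)K_1(z)+K_0(z_0)I_1(z)}.\label{Jstar}
\end{align}
Here $z=2\sqrt{\eps\kappa x}$, $z_0=2\sqrt{\eps\kappa\mu_0}$, and $I_j$, $K_j$ are modified Bessel functions. At $\eps=0$ we have $J_*=\kappa\ln(\mu_0/x)$. Take $N\ge10^3$ and a margin $w<\mu_0-N$ with $3\sqrt{N\ln N}\le w\le N/2$. Put
\begin{equation}
S=\ln\frac{\mu_0}{N-w},\qquad \delta=\sqrt{\kappa S(3+S)},
\end{equation}
and assume $\kappa S\le1/2$. We shall prove that \emph{every protocol satisfies}
\begin{equation}\label{lower}
\Delta^2\ge V_*(N-w)\left[1-\frac{\delta+3/\sqrt N}{\sqrt P}\right],
\end{equation}
\emph{and that an explicit protocol with $P=1$ achieves}
\begin{equation}\label{upper}
\Delta\le(1+\delta)\sqrt{V_*(N+w)}+1.
\end{equation}
The two bounds meet as $N\to\infty$ and $\kappa\to0$ at fixed $\mu_0/N$ and $P$, uniformly in $\eps$ and $d$. The optimal Fano factor is then $F_*=V_*(N)/N$, with the limits
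\begin{equation}\label{limits}
F_*\simeq\begin{cases}\sqrt{\eps/d},&\eps d\gg1,\\[2pt]
[1+d\ln(\mu_0/N)]^{-1},&\eps d\ll1.\end{cases}
\end{equation}
Without a counter the variance thus grows as $\sqrt{N/\kappa}$. With an ideal counter it is $1/[\kappa\ln(\mu_0/N)]$ for $d\gg1$, independent of the size of the cloud.

The protocol that achieves Eq.~(\ref{upper}) uses a filter of the Kalman--Bucy type \cite{Kalman}. We define it for arbitrary controls, since the lower bound needs it too. Let $\mu=\mu_0\exp(-\int_0^t\gamma\,\dd t')$ and $q=\eps\gamma\mu$, and solve
\begin{align}
\dot J&=k-qJ^2,& J(0)&=0,\label{riccati}\\
\dd H&=\dd Y-J\,\dd C-qJH\,\dd t,& H(0)&=\lambda.\label{filter}
\end{align}
The estimate of $n$ is $m=VH$, where $V=(J+1/\mu)^{-1}$. The factor $\lambda$ allows for a true initial mean $\lambda\mu_0$ and equals 1 in Eqs.~(\ref{lower}) and (\ref{upper}). The protocol keeps the probe on at constant $k=\kappa\gamma$. Let $t_\pm$ be the times at which $\mu=N\pm w$. The probe is switched off at the first time in $[t_+,t_-]$ at which $m\le N+\frac12$, or at $t_-$ if there is no such time.

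We first compare $V$ with $V_*$. Equation~(\ref{Jstar}) solves
\begin{equation}\label{odeJ}
J_*'(x)=\eps J_*^2-\kappa/x,\qquad J_*(\mu_0)=0.
\end{equation}
Indeed, $J_*=-\psi'/(\eps\psi)$ turns this into $\psi''=\eps\kappa\psi/x$, with solutions $zI_1(z)$ and $zK_1(z)$. As $x$ decreases, $\eps J_*^2$ stays below $\kappa/x$, because at a first contact it would be stationary while $\kappa/x$ is growing. Hence $V_*(x)$ increases with $x$. Subtracting the equation for $J_*(\mu(t))$ from Eq.~(\ref{riccati}) gives
\[
J(\tau)-J_*(\mu(\tau))=\int_0^\tau(k-\kappa\gamma)\,e^{-\int_t^\tau q(J+J_*)\dd t'}\dd t .
\]
The exponential is positive and nondecreasing in $t$. Integration by parts and Eq.~(\ref{budget}) therefore show that the integral is not positive. In every run of every protocol,
\begin{equation}\label{compare}
V(\tau)\ge V_*(\mu(\tau)),
\end{equation}
with equality if $k=\kappa\gamma$.

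For $\eps>0$, Eq.~(\ref{odeJ}) also gives
\begin{equation}\label{variational}
J_*(x)=\min_{\psi(x)=1}\int_x^{\mu_0}\Big(\frac{\kappa\psi^2}{y}+\frac{\psi'^2}{\eps}\Big)\dd y,
\end{equation}
since the integrand equals $(\psi'+\eps J_*\psi)^2/\eps-(J_*\psi^2)'$. An affine change of $y$ shows that small relative changes of $x$ and $\mu_0$ alter $V_*$ by a relative amount of the same order. This holds uniformly in $\eps$ and $\kappa$ when $\mu_0/x$ stays in a compact subset of $(1,\infty)$. Together with $V_*(N)\ge(1/N+\kappa S)^{-1}$, it shows that the bounds meet as stated when $w/N\to0$.

The main task is to relate $V$ to the true uncertainty. The atom number is not Gaussian, and a protocol could wait for, or select, records that happen to fix it unusually well. We control this with an identity that holds for each record separately. It adapts the Chen--Mecke identity for Poisson statistics \cite{Chen,Mecke}. We use it as score functions are used in bounds of the Cram\'er--Rao type \cite{Bobrovsky,Kontoyiannis}.

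Fix the record up to a time $t$, which may itself be chosen from the record. The controls are then fixed functions. The unknowns are the present number $n$ and the set $u=\{u_i\}$ of times at which atoms were missed. Together with the record they determine the whole history $n(t')$. Multiplying the Poisson prior by the jump probabilities and the Gaussian likelihood gives the posterior density
\begin{equation}\label{posterior}
p(n,u)\propto\frac{(\lambda\mu)^n}{n!}\prod_i\lambda q(u_i)\;
e^{\int_0^t(n\,\dd Y-kn^2\dd t'/2)},
\end{equation}
where $\mu=\mu(t)$ and factors fixed by the record are omitted. Raising the history by one atom on $(a,t]$ multiplies the exponential by
\[
L_a=\exp\int_a^t\big(\sqrt k\,\dd W-\tfrac12k\,\dd t'\big),
\]
with $\sqrt k\,\dd W=\dd Y-kn\,\dd t'$ evaluated on the original history. We can raise $n$ either by adding a survivor or by turning a missed atom into a survivor. Equation~(\ref{posterior}) gives, respectively,
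\begin{align*}
\lambda L_0\,p(n,u)&=\frac{n+1}{\mu}\,p(n+1,u),\\
L_a\,p(n,u\cup\{a\})&=q(a)\,\frac{n+1}{\mu}\,p(n+1,u).
\end{align*}
Now set $\phi=\exp\int_0^tqJ\,\dd t'$, $\nu=n/\mu$, and
\begin{equation}\label{Z}
Z=\frac1\phi\Big[\lambda L_0+\sum_iJ(u_i)\phi(u_i)L_{u_i}\Big].
\end{equation}
Multiply the second relation by $J(a)\phi(a)$, integrate over $a$, and add the first. Then sum over $n$ and $u$ against $h(n+1)$, for any polynomial $h$. Since $1+\int_0^tqJ\phi\,\dd a=\phi$, the result is
\begin{equation}\label{identity}
\av{Z\,h(n+1)}_t=\av{\nu\,h(n)}_t,
\end{equation}
where $\av{\cdot}_t$ is the average given the record. With $D=Z-\nu$, the choices $h=1$ and $h=n-1$ yield
\begin{equation}\label{moments}
\av{D}_t=0,\qquad\av{Dn}_t=-\av{\nu}_t .
\end{equation}

The weights in Eq.~(\ref{Z}) make $D$ nearly proportional to the filter error $\xi=n-m$. Define the remainder
\begin{equation}
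R=D+\xi/V=Z+Jn-H .
\end{equation}
Equation~(\ref{Z}) implies $\dd Z=\sqrt k\,Z\,\dd W+J\,\dd U-qJZ\,\dd t$. When this is combined with Eqs.~(\ref{model}), (\ref{riccati}) and (\ref{filter}), all jumps cancel, leaving
\begin{equation}\label{R}
\dd R=-qJR\,\dd t+\sqrt k\,(Z-1)\,\dd W,\qquad R(0)=0.
\end{equation}
Let $v$ be the variance of $n$ given the record. Substituting $D=R-\xi/V$ in Eq.~(\ref{moments}) gives the exact relations
\begin{align}
\av{\xi^2}_t/V&=\av{\nu}_t+\av{R\xi}_t,\label{exact1}\\
v/V&=\av{\nu}_t+\av{R\,(n-\av n_t)}_t.\label{exact2}
\end{align}

It remains to show that $R$ is small. Let $\sigma$ be any stopping time of the record with $\int_0^\sigma\gamma\,\dd t\le S$ and $\int_0^\sigma k\,\dd t\le\kappa S$. Up to $\sigma$ we have $J\le\kappa S\le\frac12$, so $1\le V\le\mu$. Since $U\le n(0)$, the suprema of all the processes above have finite moments of every order, which justifies optional stopping. The process $\nu$ is a martingale with mean $\lambda$, initial variance $\lambda/\mu_0$ and variance rate $\gamma\nu/\mu$. For a stopping time $T\le\sigma$ it follows that
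\begin{align}
\av{(\nu-\lambda)^2}&=\av{\nu/\mu}\le2\lambda/N,\label{nu1}\\
\av{\mu(\nu-1)^2}&\le\lambda(1+S)+\mu_0(\lambda-1)^2,\label{nu2}
\end{align}
both evaluated at $T$. For Eq.~(\ref{nu2}), the drift of $\mu(\nu-1)^2$ is at most $\gamma\nu$, and $\av{\int_0^T\gamma\nu\,\dd t}=\av{\nu(T)\int_0^T\gamma\,\dd t}\le\lambda S$.

Equation~(\ref{riccati}) and $JV\le1$ give $\dot V\le-kV^2+qJV$. By Eq.~(\ref{R}) and $V\ge1$, the drift of $VR^2$ is then at most $kV[(Z-1)^2-R^2]$. We bound its average given the record with Eq.~(\ref{moments}). First, $\av{D^2}_t=\av{RD}_t+\av\nu_t/V$, and $2RD\le R^2+D^2$ turns this into
\[
\av{D^2}_t\le\av{R^2}_t+2\av\nu_t/V .
\]
Second, $\av{D(\nu-1)}_t=-\av\nu_t/\mu\le0$, so
\[
\av{(Z-1)^2}_t\le\av{D^2}_t+\av{(\nu-1)^2}_t .
\]
The terms in $R^2$ cancel, and we obtain
\[
\av{V(\sigma)R(\sigma)^2}\le\Big\langle\int_0^\sigma k\,[2\nu+\mu(\nu-1)^2]\,\dd t\Big\rangle .
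\]
Use $\int k\,\dd t$ as the integration variable. Its range is at most $\kappa S$, and each of its values is passed at a stopping time, where Eq.~(\ref{nu2}) applies. Therefore
\begin{equation}\label{remainder}
\av{V(\sigma)R(\sigma)^2}\le\delta_\lambda^2\equiv\kappa S\,[\lambda(3+S)+\mu_0(\lambda-1)^2],
\end{equation}
and $\delta_1=\delta$.

We also need standard tail bounds. A Poisson variable $X$ with mean $\bar X\le3N/2$ has $\av{e^{\pm\theta(X-\bar X)}}\le e^{N\theta^2}$ for $0<\theta\le\frac12$. Write $y_+=\max(y,0)$, so that $y_+^2\le[2/(e\theta)]^2e^{\theta y}$. Taking $\theta=x/2N$ gives, for $0<x\le N$,
\begin{equation}\label{tails}
\begin{gathered}
\Pr(X-\bar X\ge x)\le e^{-x^2/4N},\\
\av{[\pm(X-\bar X)-x]_+^2}\le\Big(\frac{4N}{ex}\Big)^2e^{-x^2/4N}.
\end{gathered}
\end{equation}
At $x=w$ the second bound is less than $N^{-5/4}$.

We can now prove Eq.~(\ref{lower}). Take any protocol, and let $\sigma$ be the earlier of $\tau$ and the first time at which $\int\gamma\,\dd t$ exceeds $S$ or $\int k\,\dd t$ exceeds $\kappa S$. Let $B$ be the set of accepted runs with $\mu(\tau)\ge N-w$, and $P_B\le P$ its probability. By Eq.~(\ref{budget}), $\sigma=\tau$ on $B$. Put $b^2=\av{1_B\,v/V}$ and average Eq.~(\ref{exact2}) over $B$. The Cauchy--Schwarz inequality, with Eqs.~(\ref{nu1}) and (\ref{remainder}), gives
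\[
P_B-\sqrt{2P_B/N}\le\av{1_B\,\nu}\le b^2+b\delta .
\]
Whether or not $b^2$ exceeds $P_B$, this implies $b^2\ge P_B-\sqrt P\,(\delta+\sqrt{2/N})$. By Eq.~(\ref{compare}), the runs in $B$ contribute at least $b^2V_*(N-w)$ to $P\Delta^2$.

The other accepted runs have lost too many atoms. To see this, give each atom an independent exponential threshold of unit mean, and eject it when $\int\gamma\,\dd t$ reaches that threshold. The number $X$ of thresholds above $S$ is Poissonian with mean $N-w$, and $n(\tau)\le X$ whenever $\mu(\tau)<N-w$. By Eq.~(\ref{tails}), $X\le N-\sqrt N$ except with probability $1/N$. Apart from this exception, such runs have $(n-N)^2\ge N\ge V_*(N-w)$. Adding the two contributions,
\[
P\Delta^2\ge V_*(N-w)\big[P-\sqrt P\,(\delta+\sqrt{2/N})-1/N\big].
\]
This gives Eq.~(\ref{lower}) for $P\ge1/N$. For smaller $P$ its right-hand side is negative.

For Eq.~(\ref{upper}), apply Eqs.~(\ref{exact1}) and (\ref{remainder}) with $\sigma=\tau$ the switch-off time. They give $\av{\xi^2/V}\le\lambda+\delta_\lambda\av{\xi^2/V}^{1/2}$. Since $V(\tau)\le V_*(N+w)$,
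\begin{equation}\label{xi}
\av{\xi^2}^{1/2}\le(\sqrt\lambda+\delta_\lambda)\sqrt{V_*(N+w)} .
\end{equation}
The estimate $m$ is continuous except at counts, where it drops by $JV<1$. Hence $|m-N|\le\frac12$ at switch-off, with two exceptions: $\tau=t_+$ with $m<N$, and $\tau=t_-$ with $m>N$. In the first, $n\ge N$ implies $|n-N|\le|\xi|$. In the second, $n\le N$ implies the same. In every run, therefore,
\begin{equation}\label{cases}
|n-N|\le|\xi|+\tfrac12+[N-n(t_+)]_++[n(t_-)-N]_+ .
\end{equation}
For $\lambda=1$ the numbers $n(t_\pm)$ are Poissonian with means $N\pm w$. The last two terms then have rms values below $N^{-5/8}$, and Eq.~(\ref{upper}) follows.

In practice the loading drifts from run to run, which is the problem addressed in Ref.~\cite{Sawyer}. To leading order this costs nothing. Suppose $\eps\le\frac12$, and let the Poisson mean $\Lambda$ be unknown, with $\Lambda/N$ in a fixed compact subset of $(1,\infty)$. As a precursor, spill a small fixed fraction $\beta$ of the cloud. If $c$ atoms are counted, set $\mu_0=(1-\beta)c/[\beta(1-\eps)]$ and run the protocol with $H(0)=1$ and $w=N^{2/3}$. Given $\Lambda$, the remaining cloud is Poissonian with mean $\lambda\mu_0=(1-\beta)\Lambda$, independently of $c$. The incorrect starting value shifts $m$ by at most $|\lambda-1|V$, which must be added to Eq.~(\ref{cases}).

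The probability that $|\lambda-1|>w/4N$ falls faster than any power of $N$. These runs are negligible, since the error never exceeds $N+n(0)$; if $\mu_0\le N+w$ we simply stop. In the other runs the tail terms vanish by Eq.~(\ref{tails}) with $x=w/2$, and the Poisson variance of $c$ gives $\av{\mu_0(\lambda-1)^2}=O(1)$. Thus $\av{\delta_\lambda^2}=O(\kappa)$ and $\av{(\lambda-1)^2V}=O(F_*)$. As $N\to\infty$, $\kappa\to0$ and $d\to\infty$, Eq.~(\ref{xi}) gives $\Delta^2\le[1+o(1)]V_*(N)$, evaluated for the loading $(1-\beta)\Lambda$. By Eq.~(\ref{variational}), this is within a factor $1+O(\beta)$ of the optimum for known $\Lambda$.

A simpler variant needs neither Poisson statistics nor small $\kappa$. Assume only that $n(0)\ge(N+w)e^s$ in every run, for some $s>0$, and that $\eps\le\frac13$. Put $f=\eps/(1-\eps)$. Probe at constant $k=\kappa\gamma$ until $\int\gamma\,\dd t=s$, and estimate the initial number by
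\[
m_0=\frac1{\kappa s}\int\big[\dd Y+k(1+f)C\,\dd t\big].
\]
Then spill with the probe off until $m=m_0-(1+f)C$ is at most $N+(1+f)/2$, or the trap is empty. The process $M=fC-U$ is a martingale with variance rate $f\gamma n$. Integration by parts gives
\[
n-m=\frac1{\kappa s}\int_0^\tau\Big[\Big(\int_0^tk\,\dd t'\Big)\dd M-\sqrt k\,\dd W\Big].
\]
The two terms are orthogonal, so $\av{(n-m)^2}\le1/(\kappa s)+f\av{n_{\rm out}}$, where $n_{\rm out}$ is the number of atoms removed. The case analysis of Eq.~(\ref{cases}) now gives $|n-N|\le|n-m|+(1+f)/2+(N-n_1)_+$, with $n_1$ the number left after probing. Given $n(0)$, this number is binomial, and $\av{e^{-\theta n_1}}$ is no larger than for a Poisson variable of mean $N+w$. The second bound in Eq.~(\ref{tails}) therefore applies, and
\begin{equation}\label{simple}
\Delta\le\sqrt{1/(\kappa s)+f\av{n_{\rm out}}}+1 ,
\end{equation}
where $\av{n_{\rm out}}\le\av{n(0)}-N+\Delta$. For $\eps d\lesssim1$, with $s$ and $\av{n(0)}/N$ of order one, the $1/d$ law thus holds for arbitrary loading statistics, down to the single-atom level.

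\begin{table}[t]
\caption{Optimal Fano factor and bounds on the rms error $\Delta$ (in atoms) for $N=10^6$, $\mu_0=2N$, $\kappa=10^{-3}$, $P=1$ and $w=3\sqrt{N\ln N}$. The bounds are rounded outward.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccc}
Counter efficiency&$F_*$ (dB)&Eq.~(\ref{lower})&Eq.~(\ref{upper})\\ \hline
none&$-15.1$&170&187\\
90\%&$-19.9$&97&108\\
99\%&$-24.7$&56&63\\
100\%&$-28.4$&36&42
\end{tabular}
\end{ruledtabular}
\end{table}

As an illustration, a $^{87}$Rb atom on the axis of a beam of 30~$\mu$m waist has $\alpha\approx2\times10^{-4}$. Taking $\eta=0.5$ and $n_{\rm loss}=10$ gives $\kappa=10^{-3}$. Table~\ref{tab} evaluates the bounds for $10^6$ atoms, where shot noise amounts to 1000 atoms. Without a counter, no protocol that keeps every run does better than 170 atoms. Discarding nine runs in ten lowers this bound only to 159. A counter of 99\% efficiency guarantees 63 atoms with every run kept, a variance more than six times smaller than either figure.

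In conclusion, we have found the optimal precision of number preparation by dispersive probing and one-body loss. Without a counter, the stopped Kalman filter suggested in Ref.~\cite{Gajdacz} is asymptotically optimal, and postselection at fixed acceptance adds nothing to leading order. Counting the ejected atoms lowers the variance by a further factor $\sqrt\eps$, until the Fano factor reaches order $1/d$. These statements assume uniform, calibrated coupling, a shot-noise-limited probe and independent ejection. Interaction-based methods \cite{Chuu,Whitlock} and the nonlinear part of evaporation \cite{Zeiher} lie outside the model.

The additional hardware is a prompt atom counter with known efficiency and negligible dark counts. Every atom that escapes it, for instance after a background collision, contributes to $\eps$. Single atoms have been detected in free flight by fluorescence \cite{Buecker}, and by photoionization with an efficiency above 98\% \cite{Henkel}. Hume \textit{et al.} \cite{Hume} resolved single atoms in samples of up to 1200 and recaptured released atoms with a probability above 99.9\%. We know of no experiment that combines such a counter with dispersive stabilization. Equation~(\ref{Jstar}) gives the efficiency that one would need for a chosen gain.

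\end{document}
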